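\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Reverse quasi-Riesz inequalities at the critical order]{Reverse quasi-Riesz inequalities at the critical order on fractal-like cable systems and manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Devyver and Russ studied the inequality $\|\Delta^\gamma e^{-\Delta}f\|_p\lesssim\|\nabla f\|_p$ on the Vicsek cable system, and asked what happens on other cable systems and on manifolds. We find its exact range, threshold included, on spaces with polynomial growth, sub-Gaussian heat kernel estimates and matching $L^p$ Poincar\'e and capacity bounds. This covers the cable systems and manifolds modelled on the Sierpi\'nski gasket and carpet. For $p\ne2$ the inequality fails at the critical order: its best constant on balls of radius $R$ lies between $(\log R)^{|1/p-1/2|}$ and $(\log R)^{\max(1/p,\,1/2-1/p)}$. These rates coincide for $p\ge4$. For every $p\neq2$, the first is the exact rate on the Vicsek cable system and the second is the exact rate on the Sierpi\'nski gasket cable system.
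\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We write $A\lesssim B$ if $A\le CB$ with a constant that may depend on the space and on the exponents, but not on the functions or scales involved. If also $B\lesssim A$, we write $A\simeq B$.

Let $\Delta$ be the nonnegative Laplacian of a complete Riemannian manifold or of a cable system. The reverse Riesz inequality $\|\Delta^{1/2}f\|_p\lesssim\|\nabla f\|_p$ is an identity for $p=2$. For $p<2$ it follows from volume doubling and suitable Poincar\'e inequalities with the Euclidean scaling \cite{AC}, but it fails on spaces with a slow diffusion \cite{CCFR,F1}. In connection with the quasi-Riesz transforms of \cite{Ch,DRY}, Devyver and Russ \cite{DR} therefore considered, for $p\in(1,\infty)$ and $\gamma\in(0,1)$, the inequality
\begin{equation}\label{RR}\tag{$\mathrm{RR}_{p,\gamma}$}
\|\Delta^\gamma e^{-\Delta}f\|_p\lesssim\|\nabla f\|_p .
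\end{equation}
Their main result \cite[Theorem 1.8]{DR} concerns the Vicsek cable system with volume exponent $\alpha$. With $\gamma_p=\frac{\alpha+p-1}{p(\alpha+1)}$, it says that \eqref{RR} holds if $\gamma>\gamma_p$ and $\gamma\ge\frac12$, and fails if $\gamma<\gamma_p$. They left open the range $\gamma<\frac12$, the threshold $\gamma=\gamma_p$, and the case of other cable systems and of manifolds.

On trees, the first two questions have since been answered. Feneuil \cite{F2} obtained the whole range $\gamma>\gamma_p$ on Vicsek graphs, as well as a sufficient condition on general graphs in terms of Poincar\'e inequalities. Baudoin, A.~Chen and L.~Chen \cite{BCC} treated Ahlfors regular real trees of dimension greater than one. They showed that the critical inequality fails for $p\ne2$, and that its weak type version survives for $p<2$. Their counterexamples are random sums, over $n$ scales, of functions whose gradients live on single arcs, and they produce a loss $n^{|1/p-1/2|}$. Such functions are not available on the Sierpi\'nski gasket or carpet.

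In this paper we address the third question, including the threshold, with no assumption of tree structure or self-similarity. We also measure the failure at the threshold. This turns out to distinguish the gasket from the Vicsek tree.

\subsection{The setting}
Let $X$ be either the cable system of an infinite connected graph of bounded degree, with cables of length one, or a complete connected noncompact Riemannian manifold with Ricci curvature bounded below. Let $d$ be the geodesic distance, $m$ the natural measure, $P_t=e^{-t\Delta}$ the heat semigroup and $p_t$ its kernel. In both cases $P_t1=1$. The inequality \eqref{RR} is understood for all $f\in W^{1,p}=W^{1,p}(X)$; by density, this is the same as testing it on compactly supported Lipschitz functions. For a fixed $p\in(1,\infty)$ we write
\[
f_E=\fint_Ef\,dm,\qquad [f]_E=\Big(\fint_E|f|^p\,dm\Big)^{1/p}.
\]
We consider three conditions, all at large scales. The first two are
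\begin{gather}
m(B(x,r))\simeq r^\alpha,\qquad r\ge1,\label{V}\tag{V}\\
t^{-\alpha/\beta}\mathbf 1_{\{d(x,y)\le t^{1/\beta}\}}\lesssim p_t(x,y)\lesssim t^{-\alpha/\beta}\exp\Big(-c\Big(\frac{d(x,y)^\beta}{t}\Big)^{\frac1{\beta-1}}\Big),\qquad t\ge1.\label{HK}\tag{HK}
\end{gather}
We say that $X$ satisfies $(\mathrm H_p)$ \emph{with exponent} $s>0$ if there is $a\ge1$ such that, for every ball $B$ of radius $r\ge1$,
\begin{equation}\label{P}
[f-f_B]_B\lesssim r^s[\nabla f]_{aB},\qquad f\in W^{1,p}_{\rm loc},
\end{equation}
and there is a Lipschitz function $\varphi$, called a \emph{cutoff} of $B$, with
\begin{equation}\label{C}
\mathbf 1_B\le\varphi\le\mathbf 1_{2B},\qquad[\nabla\varphi]_{2B}\lesssim r^{-s}.
\end{equation}
At most one $s$ has this property, and $ps$ is known as the $p$-walk dimension.

\begin{Def}
The space $X$ is \emph{fractal-like} if it satisfies \eqref{V}, \eqref{HK} with some $\beta>2$, and $(\mathrm H_2)$ with exponent $\beta/2$.
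\end{Def}

This is the usual sub-Gaussian setting. Indeed, under \eqref{V}, condition $(\mathrm H_2)$ with exponent $\beta/2$ is equivalent to the full two-sided heat kernel estimates with walk dimension $\beta$ at large scales \cite{GHL,EB}, and these contain \eqref{HK}.

\subsection{Examples}
The Vicsek cable system in $\R^N$, $N\ge2$, is fractal-like with $\alpha=\log_3(2^N+1)$ and $\beta=\alpha+1$. So is the Sierpi\'nski (gasket) cable system, with $\alpha=\log_23$ and $\beta=\log_25$; see \cite{DRY} for both. They satisfy $(\mathrm H_p)$ for all $p\in(1,\infty)$, as we check in Section \ref{sec:ex}. For the graphs of the planar Sierpi\'nski carpet, the discrete form of $(\mathrm H_p)$ is proved for all $p\in(1,\infty)$ in \cite{MS}. By the standard discretization argument \cite{CS}, \eqref{V} and $(\mathrm H_p)$ pass from a graph to its cable system and to any roughly isometric manifold of bounded geometry. Theorems \ref{T1} and \ref{T2} thus apply to all these spaces.

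\subsection{Statements of the results}

\begin{Thm}\label{T1}
Let $p\in(1,\infty)$, let $X$ be fractal-like and satisfy $(\mathrm H_p)$ with exponent $s$, and put $\gamma_p=s/\beta$. Then $0<\gamma_p<1$, and for $\gamma\in(0,1)$ the inequality \eqref{RR} holds if and only if
\[
\gamma>\gamma_p\qquad\text{or}\qquad(p,\gamma)=(2,\tfrac12).
\]
\end{Thm}

The positive part is close to the general result of \cite{F2} for graphs; the main point is the threshold. For $R\ge2$, let $K_p(R)$ be the smallest constant such that
\[
\|\Delta^{\gamma_p}e^{-\Delta}f\|_p\le K_p(R)\|\nabla f\|_p
\]
for all $f\in W^{1,p}$ that vanish outside some ball of radius $R$.

\begin{Thm}\label{T2}
Under the assumptions of Theorem \ref{T1},
\[
(\log R)^{|\frac1p-\frac12|}\lesssim K_p(R)\lesssim(\log R)^{\max(\frac1p,\frac12-\frac1p)},\qquad R\ge2.
\]
In particular, $K_p(R)\simeq(\log R)^{\frac12-\frac1p}$ if $p\ge4$.
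\end{Thm}

Neither bound can be improved for any $p\ne2$:

\begin{Thm}\label{T3}
Let $p\in(1,\infty)$, $p\ne2$.
\begin{enumerate}
\item[(i)] On the Vicsek cable system, $K_p(R)\simeq(\log R)^{|\frac1p-\frac12|}$.
\item[(ii)] On the Sierpi\'nski cable system, $K_p(R)\simeq(\log R)^{\max(\frac1p,\frac12-\frac1p)}$.
\end{enumerate}
\end{Thm}

The example of $\R^n$ shows that $\beta>2$ is needed in Theorem \ref{T1}. The failure at the threshold also depends on $(\mathrm H_p)$:

\begin{Pro}\label{P4}
For every $p\in(1,\infty)$, $p\ne2$, there are a fractal-like cable system and $\gamma_0\in(0,1)$ such that \eqref{RR} holds if and only if $\gamma\ge\gamma_0$.
\end{Pro}

\begin{Rem}
By the duality argument of \cite{DR}, Theorem \ref{T1} implies that the quasi-Riesz transform $\nabla e^{-\Delta}\Delta^{-(1-\gamma_p)}$ is unbounded on $L^{p'}$ when $p\ne2$. On the carpet, we do not know the exact growth of $K_p$ for $p<4$, $p\ne2$.
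\end{Rem}

\noindent\textbf{Idea of the proofs.}
The key fact is that the $p$-energy of a minimizer concentrates at a geometric rate from one scale to the next (Corollary \ref{conc}). This is a quantitative relative of the singularity of energy measures \cite{KM,Y}, and the chaining step in its proof is borrowed from \cite{KM}. Competitors are localized by a paraproduct, which plays the role of the Whitney-type construction in \cite{EB}. Concentration lets us randomize over scales as in \cite{BCC}, without disjoint supports. For $p<2$ we randomize over the functions $\lambda^{-1}e^{i\lambda u}$, whose gradients all have the same length. The upper bound for $p>2$ combines concentration with Rosenthal's inequality. On the gasket, there is an additional loss because $p$-harmonic functions stay uniformly far from harmonic ones.

\section{$L^p$ reverse quasi-Riesz inequalities on fractal-like spaces}

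In this section $X$, $p$ and $s$ are as in Theorem \ref{T1}, and $T=\Delta^{\gamma_p}e^{-\Delta}$.

\subsection{Cubes and partitions of unity}
The measure $m$ is doubling. Hence the Hardy--Littlewood maximal operator $M$ is bounded on $L^p(\ell^q)$ for $1<q<\infty$ (the Fefferman--Stein inequality, see \cite{GLY}). By \cite{Chr}, there are $b>1$, $C_0>4$ and partitions $\D_k$ of $X$ up to null sets, $k\ge0$, such that $\D_k$ refines $\D_{k+1}$ and each \emph{cube} $Q\in\D_k$ satisfies
\[
B(z_Q,4r_k)\subset Q\subset B(z_Q,C_0r_k),\qquad r_k=b^k.
\]
Let $\E_k$ be the conditional expectation with respect to $\D_k$. For $Q\in\D_k$, $Q^*$ denotes a ball $B(z_Q,Cr_k)$, where the constant $C$ may increase from one occurrence to the next. For fixed $k$ these balls have bounded overlap. Since $B(x,Cr_k)$ meets boundedly many cubes of $\D_k$,
\begin{equation}\label{max}
[g]_{B(x,Cr_k)}\lesssim M\big((\E_k|g|^p)^{1/p}\big)(x).
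\end{equation}

For $Q\in\D_k$ let $\varphi_Q$ be a cutoff of $B(z_Q,C_0r_k)$, chosen with $|\nabla\varphi_Q|\lesssim1$ if $k=0$. Set
\[
\psi_Q=\frac{\varphi_Q}{\sum_{Q'\in\D_k}\varphi_{Q'}},\qquad A_kf=\sum_{Q\in\D_k}f_Q\psi_Q .
\]
Then $\sum_Q\psi_Q=1$, $\psi_Q\gtrsim1$ on $Q$, and $\|\nabla\psi_Q\|_p^p\lesssim r_k^{\alpha-sp}$. So for $Q\in\D_k$ and every constant $c$,
\begin{equation}\label{A}
\sup_Q|A_kf-c|+r_k^s[\nabla A_kf]_Q\lesssim\fint_{Q^*}|f-c|\,dm .
\end{equation}
Together with \eqref{P}, this gives $[\nabla A_kf]_Q\lesssim[\nabla f]_{Q^*}$.

\begin{Lem}\label{elem}
If $f\in W^{1,p}$ vanishes outside a ball of radius $r\ge1$, then
\begin{equation}\label{Fr}
\|f\|_p\lesssim r^s\|\nabla f\|_p .
\end{equation}
Moreover $1\le s\le\beta/\min(p,2)$, so that $0<\gamma_p<1$.
\end{Lem}

\begin{proof}
For \eqref{Fr}, apply \eqref{P} on a concentric ball of radius $Cr$ and at least twice the measure. Applying \eqref{P} to $d(x,\cdot)$ on $B(x,r)$ gives $r\lesssim r^s$, so $s\ge1$. Now let $\varphi$ be a cutoff of a ball $B$ of large radius $r$. If $p\ge2$, the $L^2$ version of \eqref{Fr} and H\"older's inequality give $r^{-\beta/2}\lesssim[\nabla\varphi]_{2B}\lesssim r^{-s}$. If $p<2$, use $A_0\varphi$ instead. It equals $1$ on $\frac12B$, vanishes outside $3B$ and has bounded gradient, so
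$r^{\alpha-\beta}\lesssim\|\nabla A_0\varphi\|_2^2\lesssim\|\nabla A_0\varphi\|_p^p\lesssim r^{\alpha-sp}$.
\end{proof}

The function $K_p$ is positive, nondecreasing, and finite by \eqref{Fr}. It is therefore enough to estimate it for $R\simeq r_n$ with $n$ large, in which case $\log R\simeq n$.

\subsection{Reduction to a square function}
Put $t_k=r_k^\beta$ and
\begin{gather*}
G_kf=r_k^{-s}(I-P_{t_k})f,\qquad S_nf=\Big(\sum_{k=0}^n|G_kf|^2\Big)^{1/2},\\
o_kf(x)=r_k^{-s}\fint_{B(x,r_k)}|f-f(x)|\,dm,\qquad\omega_kf(x)=r_k^{-s}[f-f(x)]_{B(x,r_k)} .
\end{gather*}
Clearly $o_kf\le\omega_kf$. Splitting $\int p_{t_k}(x,y)|f(x)-f(y)|\,dm(y)$ into annuli and using \eqref{HK}, we get
\begin{equation}\label{Go}
|G_kf|\lesssim\sum_{i\ge0}2^{-i}o_{k+i}f .
\end{equation}
Also $\|\omega_kf\|_p^p\lesssim r_k^{-sp}\sum_{Q\in\D_k}\int_{Q^*}|f-f_{Q^*}|^p$. By \eqref{P} and \eqref{Go},
\begin{equation}\label{pp}
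\|\omega_kf\|_p+\|G_kf\|_p\lesssim\|\nabla f\|_p .
\end{equation}
The left side is also $\lesssim r_k^{-s}\|f\|_p$. So if $f$ vanishes outside a ball of radius $Cr_n$, then \eqref{Fr} gives
\begin{equation}\label{tail}
\sum_{k>n}\big(\|\omega_kf\|_p+\|G_kf\|_p\big)\lesssim\|\nabla f\|_p .
\end{equation}

\begin{Lem}\label{LP}
For $\gamma\in(0,1)$ and $f\in L^p$,
\begin{equation}\label{LP1}
\|\Delta^\gamma e^{-\Delta}f\|_p+\|(I-P_1)f\|_p\simeq\Big\|\Big(\sum_{k\ge0}|t_k^{-\gamma}(I-P_{t_k})f|^2\Big)^{1/2}\Big\|_p .
\end{equation}
Consequently, if $f\in W^{1,p}$ vanishes outside a ball of radius $Cr_n$,
\begin{equation}\label{LP2}
\|Tf\|_p+\|\nabla f\|_p\simeq\|S_nf\|_p+\|\nabla f\|_p .
\end{equation}
\end{Lem}

\begin{proof}
Fix $\vartheta$ with $\pi|\frac1p-\frac12|<\vartheta<\frac\pi2$. By \cite{Co}, if $F$ is bounded and holomorphic on $\{|\arg z|<\vartheta\}$, then $F(\Delta)$ is bounded on $L^p$ and $L^{p'}$ with norm $\lesssim\sup|F|$. Let $\zeta$ be holomorphic on this sector, with $|\zeta(z)|\lesssim\min(|z|^c,|z|^{-c})$ for some $c>0$. Taking $F(z)=\sum_k\pm\zeta(t_kz)$ and averaging over the signs, we see that $g\mapsto(\zeta(t_k\Delta)g)_k$ is bounded from $L^q$ to $L^q(\ell^2)$ for $q=p,p'$. By duality, $(g_k)\mapsto\sum_k\zeta(t_k\Delta)g_k$ is bounded from $L^p(\ell^2)$ to $L^p$.

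Let $g_k=t_k^{-\gamma}(I-P_{t_k})f$. The two inequalities in \eqref{LP1} follow from the identities
\[
\Delta^\gamma e^{-\Delta}f=\sum_{k\ge1}\zeta_1(t_k\Delta)g_k,\qquad g_k=\zeta_2(t_k\Delta)\Delta^\gamma e^{-\Delta}f+t_k^{-\gamma}(I-P_{t_k})g_0,
\]
where $\zeta_1(z)=z^\gamma(e^{-z/b^\beta}-e^{-z})/(1-e^{-z})$ and $\zeta_2(z)=z^{-\gamma}(1-e^{-z})$. For \eqref{LP2}, use in addition \eqref{pp} and \eqref{tail}.
\end{proof}

The results of this subsection hold for any $b>1$, since the balls $Q^*$ can be replaced by any covering at scale $r_k$ with bounded overlap.

\subsection{Concentration of the energy of minimizers}
For a cube $Q$, let $W_0(Q)$ be the space of $w\in W^{1,p}$ with $w=0$ a.e.\ outside $Q$ and $\int w\,dm=0$. Such functions also satisfy $\nabla w=0$ a.e.\ outside $Q$.

\begin{Def}
A real function $u\in W^{1,p}$ is \emph{minimal} in $Q$ if $[\nabla u]_Q\le[\nabla(u+w)]_Q$ for all $w\in W_0(Q)$.
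\end{Def}

A function minimal in $Q$ is minimal in every subcube of $Q$. By \eqref{Fr} and reflexivity, for each real $f\in W^{1,p}$ there is $w\in W_0(Q)$ such that $f+w$ is minimal in $Q$. The next lemma allows us to localize the small-scale part of a gradient.

\begin{Lem}\label{para}
Let $\chi:X\to[0,1]$ be $R^{-1}$-Lipschitz with bounded support, and let $u\in W^{1,p}$ and $N\ge0$. Let $U$ be the $Cr_N$-neighbourhood of $\supp\chi$, for a suitable constant $C$. There is $w\in W^{1,p}$, vanishing outside $U$, such that
\[
\|w\|_p\lesssim r_N^s\|\nabla u\|_{L^p(U)},\qquad\|\nabla w-\chi\nabla(u-A_Nu)\|_p\lesssim\frac{r_N}R\|\nabla u\|_{L^p(U)} .
\]
\end{Lem}

\begin{proof}
Let $d_0=u-A_0u$, let $d_j=A_{j-1}u-A_ju$ for $j\ge1$, and set $w=\sum_{j=0}^N(A_j\chi)d_j$. Then
\[
\nabla w-\chi\nabla(u-A_Nu)=\sum_{j=0}^N\big((A_j\chi-\chi)\nabla d_j+d_j\nabla A_j\chi\big).
\]
For $Q\in\D_j$, \eqref{A} and \eqref{P} give
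\[
[d_j]_Q\lesssim r_j^s[\nabla u]_{Q^*},\quad[\nabla d_j]_Q\lesssim[\nabla u]_{Q^*},\quad\sup_Q|A_j\chi-\chi|\lesssim\frac{r_j}R,\quad[\nabla A_j\chi]_Q\lesssim\frac{r_j^{1-s}}R .
\]
If $j\ge1$, the first bound holds for $\sup_Q|d_j|$. If $j=0$, the last one holds for $\sup_Q|\nabla A_0\chi|$. In both cases, the $j$-th term of the sum has $L^p$ norm $\lesssim r_jR^{-1}\|\nabla u\|_{L^p(U)}$. Similarly $\|(A_j\chi)d_j\|_p\lesssim r_j^s\|\nabla u\|_{L^p(U)}$. It remains to sum two geometric series.
\end{proof}

The assumption $\beta>2$ enters through the following lemma.

\begin{Lem}\label{key}
There is an integer $\ell\ge1$ with the following property. If $k\ge2\ell$, $u$ is minimal in $Q\in\D_k$ and $[\nabla u]_Q=1$, then some cube $Q'\in\D_{k-2\ell}$ contained in $Q$ satisfies $[\nabla u]_{Q'}^p\notin[\frac12,2]$.
\end{Lem}

\begin{proof}
Suppose that $[\nabla u]_{Q'}^p\in[\frac12,2]$ for all these cubes. The constants below do not depend on $\ell$. Put
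\[
N=k-2\ell,\quad A=A_N,\quad r=r_N,\quad\rho=r_{k-\ell},\quad R=r_k,\quad\varepsilon=b^{-\ell}=\frac r\rho=\frac\rho R .
\]
Let $\chi=\min\big(1,(2-d(\cdot,z_Q)/R)_+\big)$. Call a point or a cube \emph{inner} if it lies within a fixed multiple of $\rho$ from $\supp\chi$. For large $\ell$, all inner points and cubes used below lie in $B(z_Q,3R)\subset Q$.

If $Q',Q''\in\D_N$ are inner and at distance $\lesssim r$, then $|u_{Q'}-u_{Q''}|\lesssim r^s$ by \eqref{P}. Chaining along a geodesic, we obtain for inner cubes of $\D_N$ at distance $\lesssim\rho$
\begin{equation}\label{chain}
|u_{Q'}-u_{Q''}|\lesssim h:=\rho\,r^{s-1}.
\end{equation}
Let $\tilde u=\sum_{S\in\D_{k-\ell}}u_S\tilde\psi_S$, where $\tilde\psi_S$ is defined like $\psi_S$ but from the cutoffs of $(\mathrm H_2)$. Each $u_S$ is an average of numbers $u_{Q'}$. So \eqref{chain} shows that $|A(u-\tilde u)|\lesssim h$ at inner points, and that $(\fint_S|\nabla\tilde u|^2)^{1/2}\lesssim h\rho^{-\beta/2}$ for inner $S$. By \eqref{A} and the $L^2$ Poincar\'e inequality,
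\[
[\nabla A\tilde u]_{Q'}\lesssim r^{\beta/2-s}\Big(\fint_{(Q')^*}|\nabla\tilde u|^2\Big)^{1/2},\qquad Q'\in\D_N .
\]
We sum over the cubes $Q'\in\D_N$ that meet $\supp A\chi$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{small}
\sum_{Q'}m(Q')[\nabla A\tilde u]_{Q'}\lesssim r^{\beta/2-s}h\rho^{-\beta/2}m(Q)=\varepsilon^{\beta/2-1}m(Q).
\end{equation}

Let $w_1$ be given by Lemma \ref{para} and let $\varphi$ be a cutoff of $B(z_Q,R)$. Set
\[
w=w_1+(A\chi)A(u-\tilde u)-c\varphi,
\]
with $c$ chosen so that $w\in W_0(Q)$. Since $s\ge1$, we have $|c|\lesssim r^s+h\lesssim\varepsilon R^s$. Now $\nabla w=\chi\nabla u-(A\chi)\nabla A\tilde u+E$, where
\[
E=\big(\nabla w_1-\chi\nabla(u-Au)\big)+(A\chi-\chi)\nabla Au+A(u-\tilde u)\nabla A\chi-c\nabla\varphi .
\]
Estimating the four terms in order,
\[
[E]_Q\lesssim\frac rR+\frac rR+\frac{hr^{1-s}}R+\varepsilon\lesssim\varepsilon .
\]
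Let $\sigma=|\nabla u|^{p-2}\nabla u$. Minimality gives $\int\sigma\cdot\nabla w=0$, and by assumption $\fint_{Q'}|\sigma|^{p'}\le2$ for all $Q'\in\D_N$ in $Q$. H\"older's inequality on each $Q'$, with \eqref{small}, yields
\[
\int\chi|\nabla u|^p=\int(A\chi)\,\sigma\cdot\nabla A\tilde u-\int\sigma\cdot E\lesssim(\varepsilon^{\beta/2-1}+\varepsilon)\,m(Q).
\]
But the cubes $Q'$ that meet $B(z_Q,R/2)$ lie in $\{\chi=1\}$, so the left side is at least $\frac12m(B(z_Q,R/2))\gtrsim m(Q)$. Since $\beta>2$, this is impossible for large $\ell$.
\end{proof}

\begin{Cor}\label{conc}
For each $\theta\in(0,1)$ there is $\kappa\in(0,1)$ such that, if $u$ is minimal in $Q\in\D_k$ and $0\le j\le k$,
\[
\fint_Q(\E_j|\nabla u|^p)^\theta\lesssim\kappa^{k-j}\Big(\fint_Q|\nabla u|^p\Big)^\theta .
\]
\end{Cor}

\begin{proof}
The function $1+\theta(t-1)-t^\theta$ is nonnegative on $[0,\infty)$ and bounded away from zero outside $[\frac12,2]$. In the situation of Lemma \ref{key}, substitute $t=\E_{k-2\ell}|\nabla u|^p$ and average over $Q$. As $\ell$ is now fixed, $m(Q')\gtrsim m(Q)$, and we get $\fint_Q(\E_{k-2\ell}|\nabla u|^p)^\theta\le1-c$ with $c>0$. Iterate this on subcubes, using homogeneity. Jensen's inequality takes care of the remaining generations, of which there are fewer than $2\ell$.
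\end{proof}

We shall combine this decay with a standard almost disjointness estimate.

\begin{Lem}\label{disj}
Let $\theta,\kappa\in(0,1)$ and $n\ge1$. If $w_0,\dots,w_n\ge0$ satisfy $\int(w_jw_k)^{1/2}\le J\kappa^{|j-k|}$ for all $j,k$, then $\int(\sum_kw_k^\theta)^{1/\theta}\lesssim nJ$.
\end{Lem}

\begin{proof}
Take an integer $N\ge1/\theta$. Then $(\sum w_k^\theta)^{1/\theta}\le(\sum w_k^{1/N})^N$. For $k_1\le\dots\le k_N$, H\"older's inequality gives
\[
\int\prod_iw_{k_i}^{1/N}\le\Big(\int(w_{k_1}w_{k_N})^{1/2}\Big)^{2/N}\prod_{1<i<N}\Big(\int w_{k_i}\Big)^{1/N}\le J\kappa^{2(k_N-k_1)/N}.
\]
For fixed $k_1$, the sum over the other indices is $\lesssim J$.
\end{proof}

\begin{Lem}\label{thin}
Let $1<q<p$ and $n\ge1$. If $v$ is minimal in every cube of $\D_n$, and $u\in W^{1,p}$ satisfies $|\nabla u|\le|\nabla v|$, then
\[
\Big\|\Big(\sum_{k=0}^n(\omega_ku)^q\Big)^{1/q}\Big\|_p\lesssim n^{1/p}\|\nabla v\|_p .
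\]
\end{Lem}

\begin{proof}
Let $w_j=\E_j|\nabla v|^p$. Telescoping the averages of $u$ over the balls $B(x,r_j)$, and using \eqref{P} and \eqref{max}, we get
\[
\omega_ku\lesssim r_k^{-s}\omega_0u+\sum_{j=0}^k(r_j/r_k)^sM(w_j^{1/p}).
\]
By \eqref{pp}, Young's inequality and the Fefferman--Stein inequality, it suffices to show that $\int(\sum_{j\le n}w_j^{q/p})^{p/q}\lesssim n\|\nabla v\|_p^p$. This follows from Lemma \ref{disj}, because for $j\le k\le n$ Corollary \ref{conc} gives
\[
\int(w_jw_k)^{1/2}=\int w_k^{1/2}\,\E_k(w_j^{1/2})\lesssim\kappa^{k-j}\|\nabla v\|_p^p .\qedhere
\]
\end{proof}

\subsection{The critical inequality: upper bounds}

\begin{proof}[Proof of the upper bound in Theorem \ref{T2}]
Let $f$ be real and vanish outside a ball of radius $r_n$, with $\|\nabla f\|_p=1$. By \eqref{LP2}, we have to estimate $\|S_nf\|_p$. If $p\le2$, then $\|S_nf\|_p^p\le\sum_{k\le n}\|G_kf\|_p^p\lesssim n$ by \eqref{pp}. Assume from now on that $q:=p/2>1$.

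Let $\mathcal A_k$ be the affine space $f+\operatorname{span}\bigcup_{Q\in\D_k}W_0(Q)$. Minimizing in each of the finitely many cubes that meet $\supp f$, we obtain $u_k\in\mathcal A_k$ which is minimal in every cube of $\D_k$. It minimizes $\|\nabla\cdot\|_p$ on $\mathcal A_k$, and $\E_ku_k=\E_kf$. The spaces $\mathcal A_k$ increase, so $(u_j+u_k)/2\in\mathcal A_k$ for $j\le k$. Clarkson's inequality then gives
\begin{equation}\label{clark}
\|\nabla(u_j-u_k)\|_p^p\le2^{p-1}\big(\|\nabla u_j\|_p^p-\|\nabla u_k\|_p^p\big),\qquad j\le k .
\end{equation}

Put $F_k=(\E_k|\nabla u_k|^p)^{1/p}$, so that $\|F_k\|_p\le1$. If $Q,Q'\in\D_k$ are within distance $Cr_k$ of $x$, then \eqref{P} applied to $u_k$ and \eqref{max} give $|f_Q-f_{Q'}|\lesssim r_k^sMF_k(x)$. In particular $|\E_jf-\E_{j+1}f|\lesssim r_j^sMF_j$. Writing $f=\E_kf+\sum_{j<k}(\E_jf-\E_{j+1}f)+(f-\E_0f)$, we find
\[
o_kf\lesssim\sum_{j=0}^k(r_j/r_k)^sMMF_j+r_k^{-s}M(f-\E_0f).
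\]
By \eqref{P}, $\|f-\E_0f\|_p\lesssim1$. Hence \eqref{Go}, \eqref{tail}, Young's inequality and the Fefferman--Stein inequality yield
\begin{equation}\label{SF}
\|S_nf\|_p^2\lesssim1+\Big\|\sum_{k=0}^nF_k^2\Big\|_q .
\end{equation}

Fix an integer $L\ge1$. Below, $k$ runs over one residue class modulo $L$ in $\{0,\dots,n\}$, and constants do not depend on $L$. Let $\Sigma=\|\sum_kF_k^2\|_q<\infty$. We have $F_k^2\le2Y_k+2Z_k$, where
\[
Y_k=\big(\E_k|\nabla(u_k-u_{k+L})|^p\big)^{1/q},\qquad Z_k=\big(\E_k|\nabla u_{k+L}|^p\big)^{1/q}.
\]
By \eqref{clark}, $\sum_k\|Y_k\|_q^q\lesssim1$, and so $\|\sum_kY_k\|_q\lesssim n^{1-1/q}$.

For the $Z_k$ we use the Burkholder--Rosenthal inequality: if $\xi_i\ge0$ is adapted to a filtration $(\mathcal F_i)$, then
\[
\Big\|\sum_i\xi_i\Big\|_q\le C_q\Big\|\sum_i\E(\xi_i\mid\mathcal F_{i-1})\Big\|_q+C_q\Big(\sum_i\|\xi_i\|_q^q\Big)^{1/q}.
\]
This is \cite[Theorem 21.1]{Bu} for the martingale differences $\pm\xi_i^{1/2}$ with independent signs. We apply it on each cube of the coarsest generation involved, with $k$ decreasing in steps of $L$, and sum the $q$-th powers. We have $\|Z_k\|_q\le1$, and $\E_{k+L}Z_k\lesssim\kappa^LF_{k+L}^2$ by Corollary \ref{conc}. Only one index $k+L$ exceeds $n$. Therefore
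\[
\Sigma\le C\kappa^L(\Sigma+1)+Cn^{1/q}+Cn^{1-1/q}.
\]
Choose $L$ with $C\kappa^L\le\frac12$ and add up the $L$ residue classes. By \eqref{SF}, $\|S_nf\|_p\lesssim n^{1/p}+n^{1/2-1/p}$.
\end{proof}

\subsection{The critical inequality: lower bounds}
For $Q\in\D_k$, normalize a cutoff of $B(z_Q,r_k)$ to have mean $1$ on $Q$, and add an element of $W_0(Q)$ to make it minimal in $Q$. The resulting function $\Phi_Q$ vanishes outside $Q$. By \eqref{C} and \eqref{Fr},
\begin{equation}\label{bump}
\fint_Q\Phi_Q=1,\qquad[\nabla\Phi_Q]_Q\lesssim r_k^{-s},\qquad[\Phi_Q]_Q\lesssim1 .
\end{equation}
Fix $Q_0\in\D_n$ with $n$ large, and let $K=K_p(C_0r_n)$. Let $(f_i)$ be a finite family in $W^{1,p}$ vanishing outside $Q_0$. Apply the definition of $K$ and \eqref{LP2} to $\sum\pm f_i$, and average over the signs. Khintchine's inequality in Hilbert spaces gives
\begin{equation}\label{MZ}
\Big\|\Big(\sum_i|Tf_i|^2+\sum_i(S_nf_i)^2\Big)^{1/2}\Big\|_p\lesssim(1+K)\Big\|\Big(\sum_i|\nabla f_i|^2\Big)^{1/2}\Big\|_p .
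\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{T2} for $p>2$]
We apply \eqref{MZ} to the functions $r_k^s\Phi_Q$, where $0\le k\le n$, $Q\in\D_k$ and $Q\subset Q_0$. Let $w_k=\sum_Qr_k^{sp}|\nabla\Phi_Q|^p$, the sum being over these cubes of generation $k$. Then $\E_kw_k\lesssim\mathbf 1_{Q_0}$. For $j\le k$, Corollary \ref{conc} gives
\[
\int(w_jw_k)^{1/2}\le\int(\E_jw_j)^{1/2}(\E_jw_k)^{1/2}\lesssim\kappa^{k-j}m(Q_0).
\]
By Lemma \ref{disj} with $\theta=2/p$, the right side of \eqref{MZ} is $\lesssim(1+K)(n\,m(Q_0))^{1/p}$.

For the left side, let $\nu$ be the spectral measure of $\Delta$ associated with the unit vector $\Phi_Q/\|\Phi_Q\|_2$. We have $\|\Phi_Q\|_2^2\ge m(Q)$ and $\|\Phi_Q\|_1^2\le m(Q)\|\Phi_Q\|_2^2$. Hence \eqref{bump} and \eqref{HK} give
\[
\int\lambda\,d\nu(\lambda)\lesssim r_k^{-2s},\qquad\int e^{-t\lambda}\,d\nu(\lambda)\lesssim t^{-\alpha/\beta}r_k^\alpha\quad(t\ge1).
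\]
So there are constants $c>0$ and $k_0$ such that $\nu([c/t_k,1])\ge\frac12$ for $k\ge k_0$. For such $k$ we get $\langle T\Phi_Q,\Phi_Q\rangle\gtrsim r_k^{-s}\|\Phi_Q\|_2^2$, and thus $\int_Q|r_k^sT\Phi_Q|^2\gtrsim m(Q)$. Summing over $Q$ and using H\"older's inequality on $Q_0$, we see that the left side of \eqref{MZ} is $\gtrsim n^{1/2}m(Q_0)^{1/p}$. Therefore $1+K\gtrsim n^{1/2-1/p}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{T2} for $p<2$]
Put $R=r_n$ and $J=R^{\alpha-sp}$. Let $u=\min((\Phi_{Q_0})_+,C_1)$, where the constant $C_1$ is so large that $\fint_{Q_0}u\ge\frac12$; this is possible by \eqref{bump}. Note that $|\nabla u|\le|\nabla\Phi_{Q_0}|$ and $\|\nabla\Phi_{Q_0}\|_p^p\lesssim J$.

\emph{Step 1: $u$ oscillates at every scale.} For $j\le n$, the function $A_ju$ vanishes outside a ball of radius $CR$, and $\int A_ju\gtrsim\int u\gtrsim R^\alpha$. By \eqref{Fr}, $\|\nabla A_ju\|_p^p\gtrsim J$. On the other hand, \eqref{A} with $c=u(x)$, $x\in Q$, gives $\|\nabla A_ju\|_p\lesssim\|o_{j+k_1}u\|_p$ for a fixed integer $k_1$. So $\|o_ku\|_p^p\gtrsim J$ for $k_1\le k\le n$.

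Let $\tilde o_k=o_ku\,\mathbf 1_{\{o_ku\ge\delta R^{-s}\}}$. For $k\le n$, $o_ku$ vanishes outside a ball of radius $CR$, so $\|o_ku-\tilde o_k\|_p^p\lesssim\delta^pJ$. With a small constant $\delta>0$ we obtain
\begin{equation}\label{osc}
\sum_{k=0}^n\|\tilde o_k\|_p^p\gtrsim nJ .
\end{equation}

\emph{Step 2: the test functions.} Let $\Lambda$ be the set of integer powers of $2$ in $[R^{-D},R^D]$, where $D$ is a constant chosen in Step 3. Put
\[
f_\lambda=\lambda^{-1}(e^{i\lambda u}-1),\qquad H=\max_{k\le n,\ \lambda\in\Lambda}|G_kf_\lambda| .
\]
Each $f_\lambda$ vanishes outside $Q_0$, $|\nabla f_\lambda|=|\nabla u|$, and $\Lambda$ has $\lesssim n$ elements. By \eqref{MZ}, applied to the real and imaginary parts,
\begin{equation}\label{Hup}
\|H\|_p\lesssim(1+K)\,n^{1/2}J^{1/p}.
\end{equation}

\emph{Step 3: a pointwise bound.} Let $k\le n$ and suppose that $\tilde o_k(x)>0$. Set $B=B(x,r_k)$, $Z=|u-u(x)|$, $\mu_1=\fint_BZ$ and $\mu_p=[Z]_B$. Let $\lambda$ be the largest power of $2$ with $\lambda^{p-1}\mu_p^p\le\mu_1/2$. Since $\delta R^{-s}\le\mu_1\le\mu_p\le C_1$, we have $\lambda\in\Lambda$ if $D$ is large enough. Moreover
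\[
\fint_BZ\,\mathbf 1_{\{\lambda Z\le1\}}\ge\mu_1-\lambda^{p-1}\mu_p^p\ge\mu_1/2 .
\]
Take the real part of $e^{-i\lambda u(x)}(I-P_{t_k})f_\lambda(x)$ and use the lower bound in \eqref{HK}. This gives
\begin{align*}
r_k^s|G_kf_\lambda(x)|&\ge\frac1\lambda\int p_{t_k}(x,y)\big(1-\cos(\lambda Z(y))\big)\,dm(y)\\
&\gtrsim\lambda\fint_BZ^2\,\mathbf 1_{\{\lambda Z\le1\}}\gtrsim\lambda\mu_1^2\simeq\mu_1^{1+p'}\mu_p^{-p'}.
\end{align*}
In other words, $\tilde o_k\lesssim H^\theta(\omega_ku)^{1-\theta}$ with $\theta=1/(1+p')$.

\emph{Step 4: conclusion.} The exponent $q=(1-\theta)p=p^2/(2p-1)$ lies in $(1,p)$. We use \eqref{osc}, H\"older's inequality and Lemma \ref{thin} with $v=\Phi_{Q_0}$:
\[
nJ\lesssim\int H^{\theta p}\sum_{k=0}^n(\omega_ku)^q\le\|H\|_p^{\theta p}\Big\|\Big(\sum_{k=0}^n(\omega_ku)^q\Big)^{1/q}\Big\|_p^{q}\lesssim\|H\|_p^{\theta p}(nJ)^{1-\theta}.
\]
Thus $\|H\|_p\gtrsim(nJ)^{1/p}$, and \eqref{Hup} gives $1+K\gtrsim n^{1/p-1/2}$.
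\end{proof}

For $p=2$ the lower bound is trivial, so Theorem \ref{T2} is proved.

\begin{proof}[Proof of Theorem \ref{T1}]
If $\gamma>\gamma_p$, then \eqref{LP1} and \eqref{pp} give $\|\Delta^\gamma e^{-\Delta}f\|_p\lesssim\sum_kt_k^{\gamma_p-\gamma}\|\nabla f\|_p$, and the series converges.

Conversely, suppose that \eqref{RR} holds. By \eqref{LP1} and \eqref{pp}, $\|(I-P_{t_k})f\|_p\lesssim t_k^\gamma\|\nabla f\|_p$. Let $f$ be a cutoff of a ball of radius $cr_k$, with $c$ so small that $P_{t_k}f\le\frac12$ by \eqref{HK}. We get $1\lesssim r_k^{\beta\gamma-s}$ for all large $k$, so $\gamma\ge\gamma_p$.

Finally, let $\gamma=\gamma_p$. If $p\ne2$, the inequality fails by Theorem \ref{T2}. If $p=2$, then $\gamma=\frac12$ and it holds because $\|\Delta^{1/2}f\|_2=\|\nabla f\|_2$.
\end{proof}

\section{Sharpness of the results}\label{sec:ex}

\subsection{The Vicsek cable system}
Here $X$ is a tree and we take $b=3$. For each $k\ge0$, $X$ is tiled by the $k$-skeletons of \cite{DR}. Each of them has a centre, joined to its $2^N$ corners by arcs of length $3^k$, which we call $k$-\emph{segments}. The union $\Gamma_k$ of all $k$-segments is a subtree, and each $(k+1)$-segment consists of three $k$-segments.

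Let $H_kf$ be the continuous function that agrees with $f$ at the endpoints of the $k$-segments, is affine on these segments, and is locally constant outside $\Gamma_k$. Put $H_{-1}f=f$. Then $H_{k+1}H_k=H_{k+1}$, and $\|\nabla H_kf\|_p\le\|\nabla f\|_p$ by Jensen's inequality.

Condition $(\mathrm H_p)$ holds with $sp=\alpha+p-1$. Indeed, for $x,y$ in a ball $B$ of radius $r$ we have $|f(x)-f(y)|^p\le(2r)^{p-1}\int_B|\nabla f|^p$, which gives \eqref{P}. For \eqref{C} with $r$ large, apply $H_k$, with $3^k$ a small multiple of $r$, to a $C/r$-Lipschitz function between $\mathbf 1_{\frac43B}$ and $\mathbf 1_{\frac53B}$.

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Only the upper bound remains to be proved. Let $f$ vanish outside a ball of radius $3^n$, with $\|\nabla f\|_p=1$. Write $f=\sum_{j=-1}^nh_j$, where $h_j=H_jf-H_{j+1}f$ for $j<n$ and $h_n=H_nf$. Let $\delta_j=\|\nabla h_j\|_p$ and $q=\max(p,2)$. The space $L^p$ is $q$-uniformly convex \cite{BCL}:
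\[
\|(g+g')/2\|_p^q+c\|g-g'\|_p^q\le\tfrac12\big(\|g\|_p^q+\|g'\|_p^q\big).
\]
For $g=\nabla H_jf$ and $g'=\nabla H_{j+1}f$, the contractivity of $H_{j+1}$ gives $\|(g+g')/2\|_p\ge\|g'\|_p$. Hence $2c\,\delta_j^q\le\|g\|_p^q-\|g'\|_p^q$ for $j<n$, and $\sum_j\delta_j^q\lesssim1$.

We claim that
\begin{equation}\label{ao}
\|G_kh_j\|_p\lesssim3^{-|j-k|/p}\delta_j,\qquad0\le k\le n .
\end{equation}
If $j<k$, then $h_j$ vanishes at the centre of each $(j+1)$-skeleton. So $\|h_j\|_p\lesssim3^{js}\delta_j$, and \eqref{ao} follows since $s\ge1$.

Let $j\ge k$. Integrating on each $j$-segment gives $\int\nabla h_j\cdot\nabla\phi=\sum_vc_v\phi(v)$ for $\phi\in W^{1,2}$. Here $v$ runs over the endpoints of the $j$-segments, and $c_v$ is a signed sum of the adjacent slopes of $h_j$. Thus $\sum_v|c_v|^p\lesssim3^{-j}\delta_j^p$, and
\[
(I-P_{t_k})h_j=\sum_vc_vg_v,\qquad g_v=\int_0^{t_k}p_\tau(v,\cdot)\,d\tau .
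\]
We have $\|g_v\|_1=t_k=3^{k(\alpha+1)}$. The points $v$ are $3^k$-separated. So \eqref{HK}, and the bound $p_\tau(x,y)\lesssim\tau^{-1/2}e^{-cd(x,y)^2/\tau}$ for $\tau<1$ from \cite{DRY}, give
\[
\sum_vg_v\lesssim1+\int_1^{t_k}\tau^{-\alpha/\beta}\,d\tau\lesssim3^k .
\]
By H\"older's inequality,
\[
\Big\|\sum_vc_vg_v\Big\|_p^p\lesssim3^{k(p-1)}3^{k(\alpha+1)}3^{-j}\delta_j^p=3^{ksp}\,3^{k-j}\delta_j^p,
\]
which proves \eqref{ao}.

Young's inequality now gives $\sum_{k\le n}\|G_kf\|_p^q\lesssim1$. With $q_0=\min(p,2)$,
\[
\|S_nf\|_p\le\Big(\sum_{k\le n}\|G_kf\|_p^{q_0}\Big)^{1/q_0}\lesssim n^{1/q_0-1/q}=n^{|1/p-1/2|},
\]
and we conclude by \eqref{LP2}.
\end{proof}

\subsection{The Sierpi\'nski cable system}
A $0$-\emph{cell} is a triangle made of three cables, and a $(k+1)$-cell consists of three $k$-cells glued pairwise at corners. The space $X$ is an increasing union of cells with a common corner, the origin. We take $b=2$, so that $t_k=5^k$, and we may take the $(k+3)$-cells as the cubes of $\D_k$. Let $V_k$ be the set of corners of the $k$-cells. For $v\in V_k$ put
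\[
\mathcal L_kf(v)=\sum_{v'}\big(f(v)-f(v')\big),
\]
where $v'$ runs over the other corners of the $k$-cells containing $v$.

For $x\in\R^3$, let $N_k(x)^p$ be the minimum of $\int|\nabla f|^p$ over a $k$-cell, among functions with corner values $x$. A minimizer is called $p$-\emph{harmonic} in the cell. The function $N_k$ is a permutation invariant seminorm vanishing on constants. With $e_k=N_k(1,0,0)^p$, these properties imply $N_k(x)^p\simeq e_k(\osc x)^p$, where $\osc x=\max_ix_i-\min_ix_i$.

By \cite{HPS}, there is $\rho_p>0$ such that $e_k\simeq\rho_p^{-k}$. Giving the values $t,t,0$ to the midpoints of the sides shows that $e_{k+1}\le((1-t)^p+2t^p)e_k$ for $0<t<1$, so $\rho_p>1$. Summing over nested cells, we get $|f(x)-f(y)|^p\lesssim e_k^{-1}\int_W|\nabla f|^p$ for $x,y$ in a $k$-cell $W$. Cutoffs are obtained by extending $\{0,1\}$-valued functions on $V_k$ $p$-harmonically. Hence $(\mathrm H_p)$ holds with $sp=\alpha+\log_2\rho_p$, that is,
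\begin{equation}\label{ek}
e_k^{1/p}\simeq3^{k/p}\,t_k^{-\gamma_p}.
\end{equation}

The following lemma is in the spirit of the mutual singularity of $p$-energy measures for distinct values of $p$ \cite{KS}. We give a direct proof.

\begin{Lem}\label{nonharm}
Let $p\ne2$. There are an integer $L\ge1$ and $\eta>0$ with the following property. If $k\ge L$ and $u$ is $p$-harmonic in a $k$-cell $W$ with corner values $x$, then $|\mathcal L_ju(v)|\ge\eta\osc x$ for some $j\in[k-L,k-1]$ and some $v\in(W\cap V_j)\setminus V_k$.
\end{Lem}

\begin{proof}
Let $\mathcal N$ be the compact set of permutation invariant seminorms $N$ on $\R^3$ that vanish on constants and satisfy $N(1,0,0)=1$ and
\begin{equation}\label{Ncl}
N(1,0,-1)^p\le2^p-1\ \text{ if }p>2,\qquad N(1,0,-1)^p\ge2^p-1\ \text{ if }p<2 .
\end{equation}
Then $e_k^{-1/p}N_k\in\mathcal N$. To see this, use the inequality $|\xi+\xi'|^p+|\xi-\xi'|^p\le2^{p-1}(|\xi|^p+|\xi'|^p)$ for $p>2$, which is reversed for $p<2$. If $p>2$, let $\xi,\xi'$ be the gradients of the minimizers for $(1,0,0)$ and $(0,0,1)$. If $p<2$, let $\xi\pm\xi'$ be those of the minimizers for $(1,0,\pm1)$.

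For corner values $x$, and values $y$ at the opposite midpoints, put
\[
\mathcal E_N(x,y)=N(x_1,y_2,y_3)^p+N(y_1,x_2,y_3)^p+N(y_1,y_2,x_3)^p .
\]
The ordinary harmonic extension of $x$ has midpoint values $y_i(x)=(2x_1+2x_2+2x_3-x_i)/5$. Let $\mathcal G$ be the set of $x$ such that $y(x)$ minimizes $\mathcal E_N(x,\cdot)$ for some $N\in\mathcal N$. This set is closed, and it is invariant under scalar multiplication and addition of constants.

We first show that $x=(1,0,0)\notin\mathcal G$. For $t$ near $1$,
\[
\mathcal E_N(x,ty(x))=(1-2t/5)^p+2(t/5)^pN(1,0,-1)^p .
\]
If the derivative vanishes at $t=1$, then $N(1,0,-1)^p=3^{p-1}$. This contradicts \eqref{Ncl}: by strict convexity or concavity of $t^{p-1}$, the number $1+3^{p-1}-2^p$ has the sign of $p-2$.

Suppose now that the lemma is false. Take counterexamples with $L\to\infty$ and $\eta\to0$, normalized by $\min_ix_i=0$ and $\max_ix_i=1$. They take values in $[0,1]$ on $W$. Rescale the cells $W$ to unit size. A subsequence then converges at every vertex of the compact gasket. The limit $h$ is nonconstant and obeys the harmonic extension rule in every cell. The counterexamples are $p$-harmonic in all subcells and $\mathcal N$ is compact, so the corner values of $h$ on every cell belong to $\mathcal G$.

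After relabelling and subtracting a constant, the corner values of $h$ are $(0,x_2,x_3)$ with $x_2+x_3\ne0$. Passing to the subcell at the first corner multiplies $x_2+x_3$ by $3/5$ and $|x_2-x_3|$ by $1/5$. Iterating and rescaling, we find $(0,1,1)\in\mathcal G$. Hence $(1,0,0)\in\mathcal G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
By Theorem \ref{T2}, it suffices to prove that $K_p(R)\gtrsim(\log R)^{1/p}$. Let $n$ be large, and choose $v_0\in V_n$ whose two $n$-cells do not contain the origin. Let $u$ be $1$ at $v_0$, zero on the rest of $V_n$, and $p$-harmonic in each $n$-cell. Put $J=\|\nabla u\|_p^p$.

For $k\le n$, $J$ is the sum over the $k$-cells of $N_k(x)^p$, where $x$ lists the corner values of $u$. By Lemma \ref{nonharm}, $\sum_{j=k-L}^{k-1}e_j\|\mathcal L_ju\|_{\ell^p(V_j)}^p\gtrsim J$ for $L\le k\le n$. Consequently
\begin{equation}\label{Lj}
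\sum_{j\ge0}e_j\|\mathcal L_ju\|_{\ell^p(V_j)}^p\gtrsim nJ .
\end{equation}

We compare this sum with the functions $G_ku$. Since $P_tu\to0$ uniformly as $t\to\infty$, we have $u=G_0u+\sum_{k\ge0}\phi_k$, where
\[
\phi_k=(P_{t_k}-P_{5t_k})u=t_k^{\gamma_p}P_{t_k}(I+P_{t_k}+P_{2t_k}+P_{3t_k})G_ku .
\]
Let $k\le j$. By \eqref{HK}, $\sum_{v\in V_j}p_{t_k}(v,\cdot)\lesssim3^{-k}$. Jensen's inequality and \eqref{ek} then give
\[
e_j^{1/p}\|\mathcal L_j\phi_k\|_{\ell^p(V_j)}\lesssim e_j^{1/p}\|\phi_k\|_{\ell^p(V_j)}\lesssim\rho_p^{-(j-k)/p}\|G_ku\|_p .
\]
Let $k>j$. For $v\in V_j$, let $\psi_v$ be harmonic in each $j$-cell, with $\psi_v=\mathbf 1_{\{v\}}$ on $V_j$. The scaling of the energy under harmonic extension \cite[Chapter 1]{St} gives
\[
\mathcal L_j\phi_k(v)=(5/3)^j\int\nabla\psi_v\cdot\nabla\phi_k=(5/3)^j\int\psi_v\,\Delta\phi_k .
\]
Here $0\le\psi_v\le1$, and $\psi_v$ is supported in at most two $j$-cells. So $\|\mathcal L_j\phi_k\|_{\ell^p(V_j)}\lesssim t_j3^{-j/p}\|\Delta\phi_k\|_p$. By \eqref{ek} and the analyticity of the semigroup,
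\[
e_j^{1/p}\|\mathcal L_j\phi_k\|_{\ell^p(V_j)}\lesssim(t_j/t_k)^{1-\gamma_p}\|G_ku\|_p .
\]
Finally, $|u(v)-u(y)|^p\le r^{p-1}\int_{B(v,r)}|\nabla u|^p$ for $y\in B(v,r)$. With \eqref{HK} and \eqref{V}, this gives $\|G_0u\|_{\ell^p(V_0)}^p\lesssim J$.

By these three estimates, Young's inequality and \eqref{tail}, the left side of \eqref{Lj} is $\lesssim J+\sum_{k\le n}\|G_ku\|_p^p$. So for large $n$, the sequence $g=(G_ku)_{k\le n}$ satisfies
\[
\|g\|_{L^p(\ell^p)}\gtrsim(nJ)^{1/p}.
\]
If $p>2$, the same bound holds for $\|g\|_{L^p(\ell^2)}=\|S_nu\|_p$.

If $p<2$, fix $q\in(1,p)$. The function $u$ is minimal in every cube of $\D_{n-3}$. Indeed, if $Q$ is one of the two $n$-cells where $u$ is not zero, the elements of $W_0(Q)$ vanish at the corners of $Q$. By Lemma \ref{thin}, \eqref{Go} and \eqref{tail}, $\|g\|_{L^p(\ell^q)}\lesssim(nJ)^{1/p}$. Since $\|g\|_{L^p(\ell^p)}\le\|g\|_{L^p(\ell^q)}^{1-\theta}\|g\|_{L^p(\ell^2)}^\theta$ for some $\theta\in(0,1)$, we again obtain $\|S_nu\|_p\gtrsim(nJ)^{1/p}$.

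In both cases \eqref{LP2} gives $K_p(C2^n)\gtrsim n^{1/p}$.
\end{proof}

\subsection{A cable system on which the critical inequality holds}

\begin{proof}[Proof of Proposition \ref{P4}]
Consider the words $(1,4,8,8,1)$ and $(1,5,5,10,1)$. For a word $(n_i)$ and $q>1$, let $\tau_q=\sum_in_i^{-1/(q-1)}\in(2,5)$. Both words have sum $22$ and $\tau_2=5/2$. Their values of $\tau_p$ differ. Indeed, by Descartes' rule of signs, $4^{-t}-2\cdot5^{-t}+2\cdot8^{-t}-10^{-t}$ has no real zeros besides $-1,0,1$.

We build graphs $W_k$ with two terminals. Let $W_0$ be a path with two edges. At step $k\ge1$, take the word with the smaller $\tau_p$ if $k$ is a square, and the other word otherwise; denote its parameters by $\tau_q^{(k)}$. Let $W_k$ consist of five blocks in series, the $i$-th block being $n_i$ copies of $W_{k-1}$ in parallel. Identify $W_{k-1}$ with the first block, and let $X$ be the cable system of $\bigcup_kW_k$.

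The terminals have degree one in $W_k$, so all degrees in $X$ are at most $16$. For each $k$, $X$ is tiled by copies of $W_k$ that meet only at terminals. Each has measure $2\cdot22^k$, and both its diameter and the distance between its terminals equal $2\cdot5^k$. So \eqref{V} holds with $\alpha=\log_522$.

By the series and parallel laws, the $q$-capacity between the terminals of $W_k$ is $c_k=(2\prod_{j\le k}\tau_q^{(j)})^{1-q}$, which decreases geometrically. As for the gasket, summing over nested copies bounds the oscillation of $f$ on $W_k$ by $Cc_k^{-1/q}\|\nabla f\|_{L^q(W_k)}$, and capacity minimizers provide cutoffs. Hence the $L^q$ versions of \eqref{P} and \eqref{C} hold for $r\simeq5^k$, with $r^s$ replaced by $\Lambda_q(k)=(22^k/c_k)^{1/q}$.

For $q=2$ we get $\Lambda_2(k)^2\simeq55^k$. This is $(\mathrm H_2)$ with exponent $\beta/2$, where $\beta=\log_555>2$. By \cite{GHL,EB}, $X$ is fractal-like.

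For $q=p$, let $\tau$ be the larger value of $\tau_p$, and define $\gamma_0\in(0,1)$ by $55^{p\gamma_0}=22\tau^{p-1}$. With $b=5$ and $t_k=55^k$, we have $\Lambda_p(k)\simeq t_k^{\gamma_0}e^{-c\sqrt k}$ for some $c>0$. The proof of \eqref{pp} gives $\|(I-P_{t_k})f\|_p\lesssim\Lambda_p(k)\|\nabla f\|_p$. The estimate \eqref{LP1} does not use $(\mathrm H_p)$, and $\sum_ke^{-c\sqrt k}<\infty$. Therefore \eqref{RR} holds for $\gamma\ge\gamma_0$. Conversely, if \eqref{RR} holds, testing on cutoffs as in the proof of Theorem \ref{T1} gives $\Lambda_p(k)\lesssim t_k^\gamma$. This forces $\gamma\ge\gamma_0$.
\end{proof}

\end{document}
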